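\documentclass[pra]{revtex4}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sd}{\operatorname{sd}}

\begin{document}

\title{A quantized sum rule for strange correlators from Kirkwood-Dirac quasiprobabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strange correlators have recently been identified with weak values and decomposed into Kirkwood-Dirac quasiprobabilities (KDQs). We turn this link into a quantized formula, proved for gapped, charge-conserving lattice systems in two dimensions, including interacting and disordered ones. A difference of two conditional KDQ covariances, each between observables a distance $R$ apart, equals $i\nu/2\pi$, where $\nu$ is the Hall conductance in units of $e^2/h$. The mean error vanishes faster than any power of $R$, uniformly in the system size. For a postselection on site occupations, the covariances are strange correlators. It follows that, if $\nu\neq0$, strange correlators of strictly local operators reach a size of order $|\nu|/R^2$ for all product reference states outside a set of arbitrarily small Born weight. A counterexample shows that some exceptional reference states must be allowed. Finally, the same formula holds for a postselection on just two integers. This gives an interferometric protocol whose number of runs does not grow with the system size.
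\end{abstract}

\maketitle

\section{Introduction}

Topological phases cannot be told apart by a local order parameter, and much effort has gone into reading their invariants off the bulk wave function. For two-dimensional insulators with a conserved charge, the basic invariant is the Hall conductance $\nu\,e^2/h$. Its quantization is a theorem also in the presence of interactions~\cite{HM,BBDF1,BBDF2,KS}. Proposals to extract it from a single state include randomized measurements~\cite{Cian} and modular flow~\cite{Fan}.

A widely used diagnostic of a different kind is the strange correlator~\cite{You},
\begin{equation}\label{strange}
\frac{\bra{\Omega}\,o({\bf r})\,o'({\bf r}')\ket{\Psi}}{\av{\Omega|\Psi}},
\end{equation}
where $\ket\Psi$ is the state of interest, $\ket\Omega$ is a trivial reference state, and $o,o'$ are local operators. You \emph{et al.}\ argued that a space-time rotation maps Eq.~\eqref{strange} to an edge correlator. For a topological $\ket\Psi$ and suitable operators, it should then decay no faster than a power law.

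This expectation is supported by free-fermion calculations, model wave functions and numerics~\cite{You,Lepori,Wu}, and by arguments based on anomalies~\cite{Ellison}. We know of no proof covering a whole interacting phase in two dimensions. The related rule that anomalies force power-law correlations is also described as unproved in Ref.~\cite{Panahi}. Moreover, slow decay does not imply topology, since trivial states can have long-ranged strange correlators~\cite{Cheng,Gao}.

Gherardini and Lepori~\cite{GL} observed that Eq.~\eqref{strange} is a weak value. They wrote it as a sum of Kirkwood-Dirac quasiprobabilities (KDQs), mainly for the free Bernevig-Hughes-Zhang (BHZ) Chern insulator, and proposed to measure these by interferometry. Their witness takes the scaling of Eq.~\eqref{strange} as an input, and it signals a difference of topology without giving the invariant. In addition, the relevant KDQs are bounded by $|\av{\Omega|\Psi}|$, which is exponentially small in the area of an extended sample.

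In this work, we remove these limitations for the Hall conductance. The idea is to regard $\ket\Omega$ as one outcome of a complete measurement, so that the whole KDQ distribution is available. We obtain a sum rule, Eq.~\eqref{sumrule}, that gives $\nu$ from long-distance strange correlators for almost every outcome. Being quantized, it has no false positives. From it we prove the algebraic lower bound \eqref{lower}, and we derive a protocol whose cost is independent of the system size.

Averages of strange correlators over product states appeared before in Refs.~\cite{Cheng,Lu}. The quasi-adiabatic operators that we use, their relation to $\nu$, and the clustering argument applied to them come from Refs.~\cite{HW,BBDF1,BBDF2,KS}. To our knowledge, the identity \eqref{identity} that connects them to strange correlators is new, and so are its consequences.

\section{Kirkwood-Dirac quasiprobabilities and conditional covariances}

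Let $\rho=\ket\Psi\bra\Psi$ and $\av{X}={\rm Tr}(\rho X)$. We call \emph{postselection} a family of orthogonal projectors $\Xi_m$, of any rank, that sum to the identity. Given two observables with spectral decompositions $X=\sum_i\lambda_i\Lambda_i$ and $Y=\sum_j\lambda'_j\Lambda'_j$, the associated KDQs are~\cite{Lostaglio,Arvidsson}
\begin{equation}\label{kdq}
q_{m,i,j}={\rm Tr}\big(\rho\,\Xi_m\Lambda_i\Lambda'_j\big),\qquad \sum_{i,j}q_{m,i,j}=\av{\Xi_m}\equiv p_m .
\end{equation}
We consider only outcomes with $p_m>0$, and write $\E=\sum_m p_m(\cdot)$ for the Born average over them.

Conditioned on $m$, the mean of $\lambda_i$ is the weak value~\cite{AAV} $W_m(X)=\av{\Xi_mX}/p_m$. We use the same notation for non-Hermitian $X$. The conditional covariance is
\begin{equation}\label{cov}
s_m(X,Y)\equiv\sum_{i,j}\frac{q_{m,i,j}}{p_m}\big(\lambda_i-W_m(X)\big)\big(\lambda'_j-W_m(Y)\big)=W_m(XY)-W_m(X)W_m(Y).
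\end{equation}
It is bilinear, and it does not change if constants are added to $X$ or $Y$. For $\Xi_m=\ket{\Omega_m}\bra{\Omega_m}$ one has $W_m(X)=\bra{\Omega_m}X\ket\Psi/\av{\Omega_m|\Psi}$. In that case $s_m$ is the \emph{connected strange correlator}, namely Eq.~\eqref{strange} with the one-point functions subtracted from $o$ and $o'$. This is the link found in Ref.~\cite{GL}.

Two elementary properties will be needed. The first one is algebraic. From Eq.~\eqref{cov},
\begin{equation}\label{swap}
s_m(X,Y)-s_m(Y,X)=W_m([X,Y]).
\end{equation}
We say that the postselection \emph{resolves} an observable $Q$ if $\Xi_mQ$ is a multiple of $\Xi_m$ for every $m$. Then $s_m(Q,X)=0$, and hence
\begin{equation}\label{ward}
s_m(X,Q)=W_m([X,Q]).
\end{equation}

The second property is that weak values, although unbounded, are controlled on average (see, e.g., Ref.~\cite{Hosoya}). Indeed $|\av{\Xi_mX}|^2\le p_m\|\Xi_mX\Psi\|^2$, so that
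\begin{equation}\label{second}
\E\,|W_m(X)|^2\le\|X\Psi\|^2 .
\end{equation}
The small overlaps have dropped out. By the Cauchy-Schwarz inequality,
\begin{equation}\label{sbound}
\E\,|s_m(X,Y)|\le\|XY\Psi\|+\|X\Psi\|\,\|Y\Psi\|\le2\|X\|\,\|Y\Psi\|,
\end{equation}
where $X$ and $Y$ may first be shifted by constants. We write $\sd(X)=\|(X-\av X)\Psi\|$.

\section{Hall conductance in terms of strange correlators}

In this section we specify the class of systems, derive the sum rule, and then reduce it to strictly local operators.

\subsection{Two-dimensional interacting insulators}

We consider an $L\times L$ square lattice with periodic boundary conditions, and measure distances in the maximum norm. Each site $x$ hosts finitely many spin or fermionic degrees of freedom and a charge $n_x$ with integer eigenvalues. For fermions, all operators are taken to be even. An operator is \emph{neutral} if it commutes with the total charge. We make two assumptions, with constants independent of $L$.

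\begin{itemize}
\item[(A1)] $H=\sum_Zh_Z$, where $h_Z$ is Hermitian, neutral and supported in $Z$, and $\sup_x\sum_{Z\ni x}\|h_Z\|\,e^{{\rm diam}(Z)/\xi}\le J$.
\item[(A2)] One of the following holds.

(a) $\ket\Psi$ is the unique ground state, with a gap of at least $\gamma$.

(b) $H$ has finite range, and $\ket\Psi$ is an eigenstate in a lowest multiplet of fixed dimension, with width below $\gamma/2$ and a gap of at least $\gamma$ above it. The projector $\Pi$ on the multiplet obeys $\|\Pi X\Pi-\av X\Pi\|=\|X\|\,O(L^{-\infty})$ for all $X$ supported in a square of side $L/4$.
\end{itemize}
Case (b) is the usual hypothesis for fractional quantum Hall states. In case (a) we set $\Pi=\rho$. Translation invariance is not assumed.

The symbol $O(r^{-\infty})$ denotes a quantity bounded by $C_kr^{-k}$ for every $k$. These constants, and the generic positive constants $c$ and $C$, depend neither on $L$ nor on the postselection.

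We use two known consequences of (A1) and (A2). The first is the Lieb-Robinson bound~\cite{HK,NS,NSY}. The second is clustering: if $X$ and $Y$ are each supported in a square of side $L/4$, and their supports are a distance $d$ apart, then
\begin{equation}\label{cluster}
|\av{XY}-\av X\av Y|\le\|X\|\,\|Y\|\,|{\rm supp}\,X|\,|{\rm supp}\,Y|\;O(d^{-\infty}).
\end{equation}
For case (a) see Refs.~\cite{HK,NS}. In case (b), Ref.~\cite{BBDF2} gives this bound for $\av{XY}-\av{X\Pi Y}$, and the hypothesis on $\Pi$ turns it into Eq.~\eqref{cluster}.

We now construct the operators that will enter the strange correlators. Each link $e$ is oriented along a positive axis and identified with its midpoint. For a set of sites $\Gamma$, let $Q_\Gamma=\sum_{x\in\Gamma}n_x$. Let $\chi_\Gamma(e)$ be $+1$ if $e$ enters $\Gamma$, $-1$ if it leaves $\Gamma$, and $0$ otherwise.

For each $Z$, fix a root in $Z$ and a shortest lattice path from the root to each $x\in Z$. Assign $i[h_Z,n_x]$ to every link of that path, with a minus sign if the link is traversed backwards. The sum of all terms assigned to $e$ is the current $j_e$. Since $\sum_{x\in Z}[h_Z,n_x]=0$, the contributions of the roots cancel, and
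\begin{equation}\label{continuity}
i[H,Q_\Gamma]=\sum_e\chi_\Gamma(e)\,j_e .
\end{equation}
By (A1), $j_e$ is Hermitian, neutral and exponentially localized around $e$.

There is a real, odd, bounded function $w(t)=O(|t|^{-\infty})$ such that $\int w(t)e^{i\omega t}dt=1/(i\omega)$ for $|\omega|\ge\gamma$~\cite{Hastings}. As in Refs.~\cite{BBDF2,KS}, we define the \emph{polarization} of a link as the time-filtered current
\begin{equation}\label{pol}
P_e=\int w(t)\,e^{iHt}j_e\,e^{-iHt}\,dt .
\end{equation}
Let $P_e^{(\ell)}$ be its normalized partial trace over the sites farther than $\ell$ from $e$. By the Lieb-Robinson bound,
\begin{equation}\label{tails}
\|P_e\|\le C,\qquad\|P_e-P_e^{(\ell)}\|=O(\ell^{-\infty}).
\end{equation}
Thus $P_e=\sum_{r\ge1}P_{e,r}$, with $P_{e,1}=P_e^{(1)}$ and $P_{e,r}=P_e^{(r)}-P_e^{(r-1)}$ for $r>1$. Each $P_{e,r}$ is Hermitian and neutral, is supported within distance $r$ of $e$, and has norm $O(r^{-\infty})$.

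By Eqs.~\eqref{continuity} and \eqref{pol}, $Q_\Gamma$ and $\sum_e\chi_\Gamma(e)P_e$ have the same matrix elements across the gap. Their difference therefore commutes with $\Pi$, and
\begin{equation}\label{gauss}
D_\Gamma\equiv Q_\Gamma-\sum_e\chi_\Gamma(e)P_e\qquad\text{obeys}\qquad\sd(D_\Gamma)=O(L^{-\infty}).
\end{equation}
In case (a) the right-hand side is exactly zero. In case (b) one applies the hypothesis on $\Pi$ to each $n_x$ and to each $P_e^{(\ell)}$ with $\ell=\lfloor L/10\rfloor$. Equation~\eqref{gauss} is a Gauss law: the charge fluctuations of a region are carried by the polarization of its boundary.

Finally, let $K_1$ and $K_2$ be the sums of $P_e$ over the links cut by a fixed vertical and a fixed horizontal line winding around the torus. We define
\begin{equation}\label{nu}
\nu=2\pi i\,\av{[K_1,K_2]} .
\end{equation}
Appendix~\ref{app} recalls that this is the Kubo Hall conductance, and that moving the lines changes it only by $O(L^{-\infty})$.

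\subsection{Derivation of the sum rule and interpretation as an anomaly}

Fix an integer $R$ with $10\le R\le L/40$ and two half-integers $a,b\in(R,2R)$. With an arbitrary origin, consider the overlapping squares
\begin{equation}
\Gamma_1=[a-5R,\,a]^2,\qquad\Gamma_2=[-b,\,5R-b]^2 .
\end{equation}
Let $\alpha$ be the right side of $\Gamma_1$, and $\alpha'$ its other three sides. Let $\beta$ be the bottom side of $\Gamma_2$, and $\beta'$ its other three sides. The two boundaries cross twice: $\alpha$ meets $\beta$ at $(a,-b)$, and $\alpha'$ meets $\beta'$ at $(-b,a)$. Since $a+b>2R$ and $5R-a-b>R$,
\begin{equation}\label{far}
{\rm dist}(\alpha,\beta')>R,\qquad{\rm dist}(\beta,\alpha')>R .
\end{equation}
We set
\begin{equation}
A=\sum_{e\in\alpha}\chi_{\Gamma_1}(e)P_e,\qquad B=\sum_{e\in\beta}\chi_{\Gamma_2}(e)P_e ,
\end{equation}
and define $A'$ and $B'$ in the same way on $\alpha'$ and $\beta'$. With $Q_i=Q_{\Gamma_i}$, the operators of Eq.~\eqref{gauss} are $D_1=Q_1-A-A'$ and $D_2=Q_2-B-B'$.

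Our witness is
\begin{equation}\label{witness}
\Delta_m=s_m(A,B')-s_m(B,A').
\end{equation}
By Eq.~\eqref{far}, it contains only correlators between links more than $R$ apart. The same combination of ordinary ground-state covariances is $O(R^{-\infty})$.

Assume that the postselection resolves $Q_1$ and $Q_2$. Insert $B'=Q_2-B-D_2$ and $A'=Q_1-A-D_1$, and use Eq.~\eqref{ward}:
\begin{align}
s_m(A,B')&=W_m([A,Q_2])-s_m(A,B)-s_m(A,D_2),\nonumber\\
s_m(B,A')&=W_m([B,Q_1])-s_m(B,A)-s_m(B,D_1).
\end{align}
In the difference, the two middle terms combine into a commutator by Eq.~\eqref{swap}. Since $[Q_1,Q_2]=0$, we get the exact identity
\begin{equation}\label{identity}
\Delta_m=-W_m(F)-s_m(A,D_2)+s_m(B,D_1),\qquad F\equiv[Q_1-A,\,Q_2-B].
\end{equation}
By Eqs.~\eqref{sbound} and \eqref{gauss}, the last two terms have mean modulus $O(L^{-\infty})$. The long-distance quantity $\Delta_m$ has thus been reduced to a single weak value.

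We next show that $\ket\Psi$ is nearly an eigenvector of $F$, so that this weak value hardly depends on $m$. We write $\approx$ for equality up to $O(R^{-\infty})$ in norm. All operators involved have norms polynomial in $R$, so multiplying by them preserves $\approx$. Let $F'=[Q_1-A',Q_2-B']$. Expanding the commutators,
\begin{equation}
[D_1,D_2]=F+F'+[A,B']+[A',B]\approx F+F',
\end{equation}
where we used Eqs.~\eqref{tails} and \eqref{far}. Equation~\eqref{gauss} gives $[D_1,D_2]\ket\Psi\approx0$. Therefore
\begin{equation}\label{opposite}
(F-\av F)\ket\Psi\approx-(F'-\av{F'})\ket\Psi .
\end{equation}

The operators $F$ and $F'$ are localized at different crossing points. To see this, write $F=[A,B]-[A,Q_2]-[Q_1,B]$ and replace each $P_e$ by $P_e^{(\ell_0)}$, with $\ell_0=\lfloor R/10\rfloor$. The error is $O(R^{-\infty})$. A neutral operator commutes with $Q_\Gamma$ unless the boundary of $\Gamma$ cuts its support, and two truncated polarizations commute unless their supports meet. Hence only terms supported within $3\ell_0$ of $(a,-b)$ survive. Likewise, $F'$ is supported within $3\ell_0$ of $(-b,a)$, up to $O(R^{-\infty})$.

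These two regions are more than $R$ apart. Taking the scalar product of Eq.~\eqref{opposite} with its left-hand side and using Eq.~\eqref{cluster}, we find
\begin{equation}\label{sharp}
\sd(F)^2\approx-\big\langle(F-\av F)^\dagger(F'-\av{F'})\big\rangle\approx0 .
\end{equation}

It remains to compute $\av F$. Equation~\eqref{gauss} implies $\av{[D_1,B]}\approx0$ and $\av{[A,D_2]}\approx0$. Since $[A',B]\approx0$ and $[A,B']\approx0$, this means $\av{[Q_1,B]}\approx\av{[A,Q_2]}\approx\av{[A,B]}$, and so $\av F\approx-\av{[A,B]}$.

Now extend $\alpha$ and $\beta$ to lines winding around the torus. The added links are more than $R$ away from the other line, so the commutator changes by $O(R^{-\infty})$. As $\chi_{\Gamma_1}=-1$ on $\alpha$ and $\chi_{\Gamma_2}=+1$ on $\beta$, Eq.~\eqref{nu} gives $\av{[A,B]}\approx i\nu/2\pi$. Together with Eq.~\eqref{sharp}, this yields $(F+i\nu/2\pi)\ket\Psi\approx0$.

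We apply Eq.~\eqref{second} to $F+i\nu/2\pi$ and insert the result in Eq.~\eqref{identity}. This proves our first main result.

\medskip
\noindent\textbf{Sum rule.} \emph{Assume (A1) and (A2). For $10\le R\le L/40$, and for every postselection that resolves $Q_1$ and $Q_2$,}
\begin{equation}\label{sumrule}
\sum_mp_m\left|\,s_m(A,B')-s_m(B,A')-\frac{i\nu}{2\pi}\,\right|=O(R^{-\infty}).
\end{equation}

The modulus is inside the average, so Eq.~\eqref{sumrule} constrains individual outcomes. In particular, let $\{\ket{\Omega_m}\}$ be an \emph{occupation basis}, that is, a product basis of eigenstates of all $n_x$. These states are trivial and respect the symmetry. By Markov's inequality, outside a set of Born weight $O(R^{-\infty})$, the strange correlators with any one of them give $\nu$ to accuracy $O(R^{-\infty})$. A state with $\nu=0$ gives zero, however slowly its strange correlators decay.

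The quantized value is imaginary, whereas real KDQs would make Eq.~\eqref{cov} real. A nonzero Hall conductance therefore forces nonreal KDQs for almost every outcome.

The value in Eq.~\eqref{sumrule} agrees with the edge picture of Ref.~\cite{You}, which played no role in the proof. Take a chiral current with correlator $\nu/[4\pi^2(z-z')^2]$ in complex coordinates, and integrate it along the arcs of Eq.~\eqref{witness}. The integrals over $\beta$ and $\beta'$ give opposite functions of $z$, with simple poles at the two ends of $\beta$. Exactly one end lies inside $\Gamma_1$, so the remaining contour integral is $\pm i\nu/2\pi$, depending on the orientation. The sum rule is thus a lattice counterpart of the field-theoretic statement that an anomaly requires long-range current correlations~\cite{CG}.

\subsection{Algebraic tail of strictly local strange correlators}

The polarizations are only quasi-local. We now show that they can be truncated at a radius $\ell$ that does not grow with $R$ or $L$. The postselection is an occupation basis, so it resolves $Q_1$ and $Q_2$ for all $a$ and $b$ at once.

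We need two estimates. First, let each $O_e$ have norm at most $1$ and be supported within distance $r\ge1$ of $e$. Then, for real $u_e$,
\begin{equation}\label{variance}
\sd\Big(\sum_eu_eO_e\Big)^2\le\Big(\sum_eu_e^2\Big)\max_e\sum_{e'}\big|\av{O_e^\dagger O_{e'}}-\av{O_e^\dagger}\av{O_{e'}}\big|\le Cr^4\sum_eu_e^2 .
\end{equation}
Here the $O(r^2)$ links within $4r$ of $e$ are bounded trivially, and the others by Eq.~\eqref{cluster}. If $r>L/10$, the trivial bound suffices for all links.

Second, let $X$ and $Y$ be Hermitian, with zero mean and norms polynomial in $R$. Suppose they are supported in a square of side $L/4$, at least $R/2$ apart. Then $\|XY\Psi\|^2=\av{X^2Y^2}\approx\av{X^2}\av{Y^2}$, and Eq.~\eqref{sbound} gives
\begin{equation}\label{upper}
\E\,|s_m(X,Y)|\le2\,\sd(X)\,\sd(Y)+O(R^{-\infty}).
\end{equation}
Both sides are invariant under shifts, so the condition of zero mean can be dropped.

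We average $\Delta_m$ over the $R$ values of $a$ and the $R$ values of $b$. By bilinearity, Eq.~\eqref{sumrule} then holds for the averaged operators $\bar A,\bar A',\bar B,\bar B'$. Different values of $a$ use different links, and likewise for $b$. Each averaged operator is therefore $\sum_eu_eP_e$ with $u_e=\pm1/R$, on $5R^2$ links for $\bar A,\bar B$ and on $15R^2$ links for $\bar A',\bar B'$. The purpose of the average is that $\sum_eu_e^2\le15$ for every $R$.

Expand each averaged operator in the shells $X_r=\sum_eu_eP_{e,r}$. Shells with $r>R/10$ contribute $O(R^{-\infty})$ in norm. For the others, Eq.~\eqref{variance} gives $\sd(X_r)=O(r^{-\infty})$, uniformly in $R$. By Eq.~\eqref{upper}, the pairs of shells with $\max(r,r')>\ell$ contribute $O(\ell^{-\infty})+O(R^{-\infty})$ in total to the mean modulus. Dropping them leaves only the operators $P_e^{(\ell)}$. This proves our second main result.

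\medskip
\noindent\textbf{Algebraic tail.} \emph{Assume (A1) and (A2), and let $\ell\ge1$ and $10\ell\le R\le L/40$. There is an explicit set $\mathcal P$ of $150R^4$ pairs of links, at distances between $R$ and $8R$, and there are explicit signs $\epsilon_{ee'}$, such that in every occupation basis}
\begin{equation}\label{localsum}
\E\,\bigg|\frac1{R^2}\sum_{(e,e')\in\mathcal P}\epsilon_{ee'}\,s_m\big(P_e^{(\ell)},P_{e'}^{(\ell)}\big)-\frac{i\nu}{2\pi}\bigg|\le\varepsilon_\ell ,
\end{equation}
\emph{where $\varepsilon_\ell=O(\ell^{-\infty})$ is independent of $R$ and $L$. Hence, if $\nu\neq0$, with Born probability at least $1-4\pi\varepsilon_\ell/|\nu|$,}
\begin{equation}\label{lower}
\max_{(e,e')\in\mathcal P}\Big|\,{\rm Im}\,s_m\big(P_e^{(\ell)},P_{e'}^{(\ell)}\big)\Big|\ge\frac{|\nu|}{600\pi R^2}.
\end{equation}

Equation~\eqref{lower} follows from Eq.~\eqref{localsum} by Markov's inequality with threshold $|\nu|/4\pi$. A single radius $\ell$ makes the failure probability as small as desired at every scale and at every position. This establishes the expectation of Ref.~\cite{You} for systems with nonzero Hall conductance and Born-typical reference states.

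For averages of this type, the exponent $2$ is exact. Equation~\eqref{localsum} says that the signed mean over $\mathcal P$ is $i\nu/(300\pi R^2)$, up to a small relative error. Conversely, take any bounded observables of fixed radius and average them, with any signs, over the two distant regions. Equations~\eqref{variance} and \eqref{upper} bound the mean modulus of the resulting strange correlator by $C/R^2$. Individual pairs may decay more slowly.

\subsection{Further consequences}

\emph{Free fermions.} Let all $h_Z$ be quadratic and conserve the particle number, as in the BHZ model with or without disorder, and assume (A2a). Then $P_e^{(\ell)}$ is quadratic up to a constant. Let $\ket{\Omega_m}$ have definite orbital occupations, and let $G_{ij}=W_m(c_i^\dagger c_j)$ be the one-particle strange correlator, of the kind studied in Refs.~\cite{You,Lepori,GL}. For two bilinears with disjoint supports, Wick's theorem for a pair of Slater determinants~\cite{Lowdin} gives $s_m(c_i^\dagger c_j,c_k^\dagger c_l)=-G_{il}G_{kj}$. Whenever Eq.~\eqref{lower} holds, there are therefore two orbitals at a distance between $R/2$ and $9R$ with
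\begin{equation}
|G_{ij}|\ge c\,\frac{\sqrt{|\nu|}}{R},
\end{equation}
where $c$ depends on $\ell$. This is the real-space form of the $1/|{\bf k}|$ singularity of the BHZ model, obtained here without translation invariance.

For free fermions one can also prescribe the reference state. The operator $F$ is quadratic, so $(F-\av F)\ket\Psi=\sum_{ij}t_{ij}c_i^\dagger c_j\ket\Psi$, where $t$ is its particle-hole block and $\sum_{ij}|t_{ij}|^2=\sd(F)^2$. Equations~\eqref{identity} and \eqref{sharp} then give, for \emph{each} $m$,
\begin{equation}
\Big|\Delta_m-\frac{i\nu}{2\pi}\Big|\le\Big[1+\Big(\sum_{ij}|G_{ij}|^2\Big)^{1/2}\Big]\,O(R^{-\infty}).
\end{equation}
With $R=\lfloor L/40\rfloor$, the sum rule holds for every such reference state for which $G$ is bounded by a power of $L$.

\emph{Exceptional reference states.} In the full class (A1)--(A2), no reference state can be prescribed in advance. Let $\ket\Psi$ be the half-filled BHZ ground state in a topological phase. The probability of a configuration of its $L^2$ particles is a principal minor of the Fermi projector. By Hadamard's inequality it is at most $\bar n^{L^2}$, where $\bar n$ is the larger of the two orbital fillings and is bounded away from $1$. All amplitudes are thus at most $\eta^2$, with $\eta=e^{-cL^2}$.

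Pick any configuration $\ket\Omega$ of $L^2$ particles, with its phase chosen so that $\av{\Omega|\Psi}\ge0$. Let $\ket{\Psi'}\propto\ket\Psi+\eta\ket\Omega$. The rotation $U$ in the plane of these vectors that maps $\ket\Psi$ to $\ket{\Psi'}$ is neutral, and $\|U-1\|\le2\eta$. Hence $H'=UHU^\dagger$ differs from $H$ by one term of norm at most $4\eta JL^2$.

For large $L$, $H'$ satisfies (A1) with $J+1$ in place of $J$, and it has the same gap as $H$. By Eqs.~\eqref{pol} and \eqref{nu}, it has the same $\nu$ up to $O(L^{-\infty})$. However, for $X$ supported on $N$ sites, $X^\dagger\ket\Omega$ involves at most $4^N$ configurations. Thus $|\bra\Omega X\ket\Psi|\le2^N\eta^2\|X\|$, and
\begin{equation}
\frac{\bra\Omega X\ket{\Psi'}}{\av{\Omega|\Psi'}}=\bra\Omega X\ket\Omega+O\big(2^N\eta\|X\|\big).
\end{equation}
Up to exponentially small terms, all local strange correlators between $\ket\Omega$ and the Chern insulator $\ket{\Psi'}$ are those of a product state. The exceptional set in our results therefore cannot be removed. This example has exponentially decaying interactions, and it leaves open the case of strictly finite range.

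\emph{Measurement-induced entanglement.} Measure, in an occupation basis, all sites except those in two patches of radius $\ell$ around $e$ and $e'$. Let $\bar S$ be the Born-averaged entanglement entropy between the patches~\cite{Lin}. Cheng \emph{et al.}~\cite{Cheng} noted that $\bar S$ bounds averaged strange correlators, and found numerically an algebraic decay of measurement-induced entanglement in a free Chern insulator. Equation~\eqref{localsum} gives a general lower bound.

Let $X=P_e^{(\ell)}$ and $Y=P_{e'}^{(\ell)}$. Let $\phi$ be the normalized state left on the two patches, with components $\phi_v$ in their occupation basis. By Eq.~\eqref{cov}, $\E|s_m(X,Y)|$ is at most the Born average of
\begin{equation}
\mathcal N(\phi)=\sum_v\big|\phi_v\,(XY\phi)_v-(X\phi)_v\,(Y\phi)_v\big| .
\end{equation}
This expression vanishes on product vectors, in particular on the leading Schmidt term $\phi_0$ of $\phi$. If $\lambda=\|\phi_0\|^2$, the entropy of $\phi$ obeys $S\ge-\ln\lambda\ge1-\lambda=\|\phi-\phi_0\|^2$. Applying the Cauchy-Schwarz inequality to the two quadratic terms gives
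\begin{equation}
\mathcal N(\phi)\le4\|X\|\,\|Y\|\,\|\phi-\phi_0\|\le4\|X\|\,\|Y\|\sqrt S .
\end{equation}
If $\varepsilon_\ell\le|\nu|/4\pi$, Eq.~\eqref{localsum} provides a pair in $\mathcal P$ with $\E|s_m(X,Y)|\ge|\nu|/(600\pi R^2)$. For that pair, Jensen's inequality yields
\begin{equation}
\bar S\ge c\,\frac{\nu^2}{R^4}.
\end{equation}

\section{Strategy towards a size-independent measurement}

A single outcome in an occupation basis is far too rare to be postselected. The sum rule, however, needs only $Q_1$ and $Q_2$ to be resolved. We therefore take for $\Xi_m$ their joint spectral projectors, so that $m$ is a pair of integers.

These outcomes are not rare. Equations~\eqref{gauss} and \eqref{variance}, applied shell by shell to the $20R$ boundary links, give $\sd(Q_i)\le C\sqrt R$. By Chebyshev's inequality, half of the probability is carried by at most $CR$ outcomes, so some outcome has $p_m\ge c/R$. For any such outcome, Eq.~\eqref{sumrule} implies
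\begin{equation}\label{coarse}
\Delta_m=\frac{i\nu}{2\pi}+O(R^{-\infty}).
\end{equation}
This is the same value that the strange correlators take for almost every product reference state.

To obtain $\Delta_m$, one needs $p_m$ and the KDQ moments $\av{\Xi_mX}$ for $X\in\{A,A',B,B',AB',BA'\}$. They can be measured with an ancilla interferometer, as in Refs.~\cite{Lostaglio,Wagner,GL}. A Hermitian operator $O$ with $\|O\|\le1$ equals $(U+U^\dagger)/2$, where $U=O+i\sqrt{1-O^2}$ is unitary and has the same support. Applying this to the rescaled shells $P_{e,r}$, we write $X=\sum_tg_tU_t$ with $g_t>0$. Each $U_t$ acts on one or two patches, and a patch of radius $r$ carries a weight $O(r^{-\infty})$. The total weight $g=\sum_tg_t$ is at most $CR$ for a single arc and $CR^2$ for a product of two.

One run proceeds as follows.
\begin{enumerate}
\item Prepare $\ket\Psi$, and an ancilla qubit in the state $(\ket0+\ket1)/\sqrt2$.
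\item Draw $t$ with probability $g_t/g$, and apply $U_t$ conditioned on the ancilla being in $\ket1$.
\item Measure $\sigma_x$ or $\sigma_y$ on the ancilla, and count the charge in $\Gamma_1$ and in $\Gamma_2$. A site-resolved image suffices.
\end{enumerate}
After step 2, the expectation value of $\Xi_m\otimes(\sigma_x+i\sigma_y)$ is $\av{\Xi_mU_t}$. Its average over $t$ is $\av{\Xi_mX}/g$.

By Hoeffding's inequality, $T$ runs determine $p_m$ and all six normalized moments to accuracy $\tau=C\sqrt{\ln(2/\delta)/T}$, with probability at least $1-\delta$. We have $|\av{\Xi_mX}|\le g\sqrt{p_m}$. Each weak value therefore has modulus at most $g\,p_m^{-1/2}$ and, if $\tau\le p_m/2$, an error of at most $4g\tau p_m^{-3/2}$. The error in $\Delta_m$ is then at most $CR^2\tau/p_m^2\le CR^4\tau$. A statistical error $\varepsilon\le1$ is reached with
\begin{equation}\label{cost}
T=C\,R^8\,\varepsilon^{-2}\ln(2/\delta)
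\end{equation}
runs. A suitable $m$ is the most frequent outcome in a separate batch of $CR^2\ln(R/\delta)$ images, again by Hoeffding's inequality, since there are at most $CR^4$ outcomes.

By Eq.~\eqref{coarse}, the systematic error is also below $\varepsilon$ for $R$ of order $\varepsilon^{-1/k}$, with any fixed $k$. Thus $\nu=2\pi\,{\rm Im}\,\Delta_m$ is measured to accuracy $O(\varepsilon)$ in $O\big(\varepsilon^{-2-8/k}\ln(2/\delta)\big)$ runs, for every $L\ge40R$. By comparison, the KDQs of a single occupation state in the extended BHZ model are at most $\eta^2=e^{-2cL^2}$, and resolving them by sampling takes exponentially many runs.

We have not optimized the power of $R$ in Eq.~\eqref{cost}. As in Ref.~\cite{GL}, the gates require knowledge of the Hamiltonian. No gate requires a projector on $\ket\Psi$ or on a many-body reference state.

\section{Conclusions and perspectives}

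We have shown that conditional KDQ covariances between distant observables obey a quantized sum rule, whose value is the Hall conductance. With a fine postselection, it proves that typical strange correlators of an interacting Hall insulator cannot decay faster than $R^{-2}$. With a coarse postselection, it makes the same number measurable at a cost independent of the system size.

The proof relies on a conserved charge. It does not cover phases protected only by discrete symmetries, or chiral phases with $\nu=0$. For the latter, it would be interesting to find a version of Eq.~\eqref{identity} based on energy currents. In interacting systems, our bound concerns neutral operators, and a general bound for charged ones remains open.

\appendix

\section{Linear response theory and the Hall conductance}\label{app}

We recall why Eq.~\eqref{nu} is the Hall conductance, following Refs.~\cite{BBDF1,KS}. Let $I_1$ and $I_2$ be the sums of $j_e$ over the links that define $K_1$ and $K_2$, that is, the currents through the two lines. For an eigenstate $\ket n$ above the gap, Eq.~\eqref{pol} gives $\bra nK_i\ket\Psi=\bra nI_i\ket\Psi/[i(E_n-E_\Psi)]$. Intermediate states in the range of $\Pi$ contribute $O(L^{-\infty})$ to the commutator, because $\Pi K_i\Pi$ is a multiple of $\Pi$ to that accuracy. Hence
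\begin{equation}
\frac{\nu}{2\pi}=i\sum_{n:\,\Pi\ket n=0}\frac{\bra\Psi I_1\ket n\bra nI_2\ket\Psi-\bra\Psi I_2\ket n\bra nI_1\ket\Psi}{(E_n-E_\Psi)^2}+O(L^{-\infty}).
\end{equation}
This is the Kubo formula~\cite{NTW} with $\hbar$ and the unit charge set to $1$. It also fixes our sign convention.

We finally check that the positions of the lines are immaterial. By Eq.~\eqref{gauss}, $\av{[X,D_\Gamma]}=\|X\|\,O(L^{-\infty})$ for all $X$ and $\Gamma$. Given a site $x$, let $\tilde K_2$ belong to a horizontal line at distance at least $L/4$ from $x$. Then $K_2-\tilde K_2=Q_\Gamma-D_\Gamma$, where $\Gamma$ is a strip between the two lines. Since $n_x$ commutes with $Q_\Gamma$,
\begin{equation}\label{local}
\av{[n_x,K_2]}=\av{[n_x,\tilde K_2]}+O(L^{-\infty})=O(L^{-\infty}),
\end{equation}
where the last step uses Eq.~\eqref{tails}. Moving the vertical line changes $K_1$ by $Q_{\Gamma'}-D_{\Gamma'}$ for a vertical strip $\Gamma'$. By Eq.~\eqref{local}, summed over $x\in\Gamma'$, this changes $\av{[K_1,K_2]}$ by $O(L^{-\infty})$. The same argument applies to the horizontal line.

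\begin{thebibliography}{99}
\bibitem{HM} M. B. Hastings and S. Michalakis, Commun. Math. Phys. \textbf{334}, 433 (2015).
\bibitem{BBDF1} S. Bachmann, A. Bols, W. De Roeck, and M. Fraas, Commun. Math. Phys. \textbf{375}, 1249 (2020).
\bibitem{BBDF2} S. Bachmann, A. Bols, W. De Roeck, and M. Fraas, \emph{Rational indices for quantum ground state sectors}, J. Math. Phys. \textbf{62}, 011901 (2021), arXiv:2001.06458.
\bibitem{KS} A. Kapustin and N. Sopenko, J. Math. Phys. \textbf{61}, 101901 (2020), arXiv:2006.14151.
\bibitem{Cian} Z.-P. Cian \emph{et al.}, \emph{Many-body Chern number from statistical correlations of randomized measurements}, arXiv:2005.13543.
\bibitem{Fan} R. Fan, R. Sahay, and A. Vishwanath, \emph{Extracting the quantum Hall conductance from a single bulk wavefunction}, arXiv:2208.11710.
\bibitem{You} Y.-Z. You, Z. Bi, A. Rasmussen, K. Slagle, and C. Xu, Phys. Rev. Lett. \textbf{112}, 247202 (2014).
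\bibitem{Lepori} L. Lepori, M. Burrello, A. Trombettoni, and S. Paganelli, \emph{Strange correlators for topological quantum systems from bulk-boundary correspondence}, arXiv:2209.04283.
\bibitem{Wu} H.-Q. Wu \emph{et al.}, \emph{Quantum Monte Carlo study of strange correlator in interacting topological insulators}, arXiv:1506.00549.
\bibitem{Ellison} T. D. Ellison, K. Kato, Z.-W. Liu, and T. H. Hsieh, \emph{Symmetry-protected sign problem and magic in quantum phases of matter}, arXiv:2010.13803.
\bibitem{Panahi} Y. Panahi, S. Sahu, N. Manjunath, and C. Wang, \emph{Quantum criticality at strong randomness: a lesson from anomaly}, arXiv:2602.02648.
\bibitem{Cheng} Z. Cheng, R. Wen, S. Gopalakrishnan, R. Vasseur, and A. C. Potter, \emph{Universal structure of measurement-induced information in many-body ground states}, arXiv:2312.11615.
\bibitem{Gao} W.-L. Gao, J.-Y. Zhang, Z.-X. Liu, and P. Ye, \emph{Spurious strange correlators in symmetry-protected topological phases}, arXiv:2512.06691.
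\bibitem{GL} S. Gherardini and L. Lepori, \emph{Revealing the topology of quantum states via Kirkwood-Dirac quasiprobabilities}, arXiv:2606.11002.
\bibitem{Lu} S. Lu, L. Q. Silveira, and Y. You, \emph{Nonequilibrium topological response under charge dephasing}, arXiv:2602.23484.
\bibitem{HW} M. B. Hastings and X.-G. Wen, Phys. Rev. B \textbf{72}, 045141 (2005).
\bibitem{Lostaglio} M. Lostaglio \emph{et al.}, Quantum \textbf{7}, 1128 (2023).
\bibitem{Arvidsson} D. R. M. Arvidsson-Shukur \emph{et al.}, New J. Phys. \textbf{26}, 121201 (2024).
\bibitem{AAV} Y. Aharonov, D. Z. Albert, and L. Vaidman, Phys. Rev. Lett. \textbf{60}, 1351 (1988).
\bibitem{Hosoya} A. Hosoya and Y. Shikano, J. Phys. A \textbf{43}, 385307 (2010).
\bibitem{HK} M. B. Hastings and T. Koma, Commun. Math. Phys. \textbf{265}, 781 (2006).
\bibitem{NS} B. Nachtergaele and R. Sims, Commun. Math. Phys. \textbf{265}, 119 (2006).
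\bibitem{NSY} B. Nachtergaele, R. Sims, and A. Young, Contemp. Math. \textbf{717}, 93 (2018).
\bibitem{Hastings} M. B. Hastings, arXiv:1001.5280.
\bibitem{CG} S. Coleman and B. Grossman, Nucl. Phys. B \textbf{203}, 205 (1982).
\bibitem{Lowdin} P.-O. L\"owdin, Phys. Rev. \textbf{97}, 1474 (1955).
\bibitem{Lin} C.-J. Lin, W. Ye, Y. Zou, S. Sang, and T. H. Hsieh, Quantum \textbf{7}, 910 (2023).
\bibitem{Wagner} R. Wagner \emph{et al.}, Quantum Sci. Technol. \textbf{9}, 015030 (2024).
\bibitem{NTW} Q. Niu, D. J. Thouless, and Y.-S. Wu, Phys. Rev. B \textbf{31}, 3372 (1985).
\end{thebibliography}

\end{document}
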